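\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lstar}{\ell_*}
\newcommand{\lstarstar}{\ell_{**}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\case}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}

\title[Short proofs for tempered Langevin diffusions]{Tempered Langevin diffusions with polynomial-tailed targets: short proofs via a Gaussian supersolution}
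\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mijatovi\'c and Xie recently determined, at every temperature, whether a tempered Langevin diffusion with a polynomial-tailed target explodes, which moments its marginals have, and how fast they converge.
We give short proofs of their three theorems under the same hypotheses.
The central moment bound, originally obtained from negative moments of Bessel processes and Kummer functions, follows by differentiating one Gaussian function.
Beyond basic stochastic calculus, we use only the existence of a positive symmetric transition density.
The argument also identifies the time at which the critical exponential moment becomes infinite.
\end{abstract}

\maketitle

\section{Introduction}

A Langevin diffusion is slow to reach the tails of a heavy-tailed target~\cite{RT96}.
Tempering addresses this by running the diffusion faster where the target density is small~\cite{ST99,RS02}.
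For targets with polynomial tails, Mijatovi\'c and Xie~\cite{MX26}, building on~\cite{FR05,BM26}, described the effect of tempering on explosion, moments and convergence over the whole range of temperatures.
The purpose of this paper is to prove their results by shorter and more elementary means.

Fix $d\ge1$ and $r>0$.
Let $\pi:\R^d\to(0,\infty)$ be a $C^2$ function with locally H\"older continuous second derivatives such that, uniformly as $|x|\to\infty$,
\begin{equation}\label{AP}\tag{AP}
|x|^{d+r}\pi(x)\to c_\pi\in(0,\infty)
\qquad\text{and}\qquad
x\cdot\nabla\log\pi(x)\to-(d+r).
\end{equation}
The target $\Pi$ is the probability measure proportional to $\pi(x)\,\dd x$.
Its moment of order $p\ge0$ is finite exactly when $p<r$.
The \emph{tempered Langevin diffusion} at temperature $\ell\ge0$ is the solution of
\begin{equation}\label{TLD}\tag{TLD}
\dd X_t=(1-2\ell)\,\pi(X_t)^{-2\ell}\,\nabla\log\pi(X_t)\,\dd t+\sqrt2\,\pi(X_t)^{-\ell}\,\dd W_t,
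\end{equation}
driven by a standard Brownian motion $W$ and defined up to its explosion time $\zeta>0$.
We write $\P_x$ and $\E_x$ when $X_0=x$.
The two critical temperatures, and three constants used throughout, are
\[
\lstar=\frac1{d+r},\qquad \lstarstar=\frac{1+r/2}{d+r},\qquad
\alpha=\ell(d+r)-1,\qquad \theta=-2\alpha,\qquad \kappa=c_\pi^{-2\ell}.
\]
Thus $\ell=\lstar$ corresponds to $\alpha=0$, and $\ell=\lstarstar$ to $2\alpha=r$.

\subsection{Overview of the main results}

For a signed measure $\nu$ and a function $f\ge1$, the $f$-variation is $\|\nu\|_f=\sup_{|g|\le f}|\nu(g)|$, where $\nu(g)=\int g\,\dd\nu$.
We use $f_p(x)=1+|x|^p$, and write $\|\nu\|_{\TV}$ when $f\equiv1$.
For $p>0$, the Wasserstein distance $\cW_p$ is defined by letting $\cW_p(\mu,\mu')^{p\vee1}$ be the infimum of $\E|Y-Y'|^p$ over all couplings $(Y,Y')$ of $\mu$ and $\mu'$.
Table~\ref{table} summarises the results, which are stated precisely in Section~\ref{sec:results}.

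\begin{table}[ht]
\small
\begin{tabular}{@{}llll@{}}
\toprule
Temperature & Explosion & Moments finite at all times ($p>0$) & Convergence\\
\midrule
$0\le\ell<\lstar$ & no & $\E_x[e^{|X_t|^p}]$ exactly for $p<\theta$ & $t^{-(r-p)/\theta+o(1)}$\\
$\ell=\lstar$ & no & every $\E_x[|X_t|^p]$, but no $\E_x[e^{|X_t|^p}]$ & exponential, not uniform\\
$\lstar<\ell\le\lstarstar$ & no & $\E_x[|X_t|^p]$ exactly for $p<r$ & exponential, uniform in $x$\\
$\ell>\lstarstar$ & almost sure & --- & ---\\
\bottomrule
\end{tabular}
\medskip
\caption{The four regimes found in~\cite{MX26}. The last column refers to both $\|\cdot\|_{f_p}$ and $\cW_p^{p\vee1}$, with $p<r$.}
\label{table}
\end{table}

\subsection{Discussion of the proofs and our contributions}

We compare our proofs with those of~\cite{MX26}, starting from the highest temperatures.

The explosion theorem is proved in~\cite{MX26} in three cases.
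Two use Khasminskii's test, and the case $\ell=\lstarstar$ uses reflected diffusions and a forward--backward martingale decomposition.
Here a single identity for the semigroup gives non-explosion for all $\ell\le\lstarstar$.
Explosion for $\ell>\lstarstar$ comes from a negative power of $1+|x|^2$.

For $\lstar<\ell\le\lstarstar$, the main difficulty is to bound all moments of order $p<r$ uniformly in the starting point.
The Lyapunov function built for this in~\cite{MX26} is a Kummer function, and its use requires two-sided asymptotics and a comparison of its derivatives.
Our main observation is that, if one estimates tail probabilities instead of moments, then the function $t^{-k}e^{-w/(ct)}$, with $w=(1+|x|^2)^{-\alpha}$, suffices.
The verification is the one-line identity~\eqref{eq:gauss}.
The tail bound implies Doeblin's condition with $\Pi$ itself as the minorising measure.
This gives both the infinite moments for $p\ge r$ and uniform ergodicity.

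For $\ell\le\lstar$, all the moment assertions follow from one limit for a Laplace transform, which replaces the time change and the Brownian path estimates of~\cite{MX26}.
The polynomial and exponential upper bounds on the convergence rate are two cases of one inequality, which we prove in full.
The ergodic theorems of~\cite{DMT95,DFG09} and the hitting-time estimates of~\cite{BM26}, on which~\cite{MX26} relies, are not needed.

\subsection{Prior work and sources of the ideas}

Upper bounds in $f$-variation for~\eqref{TLD} are due to Fort and Roberts~\cite{FR05}, and the matching polynomial lower bounds to Bre\v{s}ar and Mijatovi\'c~\cite{BM26}.
The closest work is~\cite{MX26}, and we keep several of its ideas: the logarithmic cutoffs, the radial changes of variable, the use of a time-dependent Lyapunov function modelled on a Bessel process, and the use of symmetry to bound the transition density from below.

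The remaining tools also have a history.
Our non-explosion argument is a direct proof of a special case of the energy criterion for recurrence and conservativeness of Dirichlet forms~\cite[Sec.~1.6]{FOT11}; see also Ichihara~\cite{Ich86}.
Gaussian barriers are classical for parabolic equations, and time-dependent Lyapunov functions of exponential type are used for kernel estimates in, for example,~\cite{KLR13}.
Metafune and Spina~\cite{MS11} estimate the heat kernels of the related operators $(1+|x|^a)\Delta$ by Nash inequalities.
Section~\ref{subsec:harris} specialises the proof of Harris' theorem by Ca\~nizo and Mischler~\cite[Secs~3--4]{CM23}, which develops that of Hairer and Mattingly~\cite{HM11}.
Deriving lower bounds on convergence from a comparison of tails is the method of~\cite{Hai09,BM26}, also used in~\cite{MX26}.

\subsection{Structure of the rest of the paper}

Section~\ref{sec:results} states the theorems, motivates the Gaussian supersolution and collects the common tools.
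Sections~\ref{sec:explosion}, \ref{sec:moments} and~\ref{sec:ergodicity} each prove one theorem.

\section{Main results}\label{sec:results}

\subsection{Statements}

Assumption~\eqref{AP} is in force throughout.

\begin{theorem}\label{thm:explosion}
For every $x\in\R^d$, the probability $\P_x(\zeta<\infty)$ equals $0$ if $\ell\le\lstarstar$, and equals $1$ if $\ell>\lstarstar$.
\end{theorem}

\begin{theorem}\label{thm:moments}
Let $x\in\R^d$ and $t>0$.
\begin{enumerate}
\item Suppose $\ell<\lstar$. Then $\E_x[\exp(|X_t|^p)]$ is finite for $0\le p<\theta$ and infinite for $p>\theta$.
For $p=\theta$, it is finite if $t<t_*$ and infinite if $t>t_*$, where $t_*=1/(\kappa\theta^2)$.
\item Suppose $\ell=\lstar$. Then, for each $p>0$, $\E_x[|X_t|^p]$ is finite and $\E_x[\exp(|X_t|^p)]$ is infinite.
\item Suppose $\lstar<\ell\le\lstarstar$. Then $\sup_{s\ge t}\sup_{y\in\R^d}\E_y[|X_s|^p]<\infty$ for $0\le p<r$, whereas $\E_x[|X_t|^p]=\infty$ for $p\ge r$.
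\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rates}
Let $D_p(x,t)$ denote either $\|\P_x(X_t\in\cdot)-\Pi\|_{f_p}$ with $p\in[0,r)$, or $\cW_p(\P_x(X_t\in\cdot),\Pi)^{p\vee1}$ with $p\in(0,r)$.
The bounds below hold for all $x\in\R^d$ and $t\ge1$, with positive finite constants that do not depend on $t$, and depend on $x$ only where indicated.
\begin{enumerate}
\item Suppose $\ell<\lstar$. Then, for each $\eps>0$,
\[
C_-(x)\,t^{-(r-p)/\theta-\eps}\le D_p(x,t)\le C_+(x)\,t^{-(r-p)/\theta+\eps}.
\]
In particular, $X$ is not exponentially ergodic.
\item Suppose $\ell=\lstar$. Then $D_p(x,t)\le C(x)e^{-ct}$.
The convergence is not uniform: for every $s>0$, $\sup_y\|\P_y(X_s\in\cdot)-\Pi\|_{\TV}=2$.
\item Suppose $\lstar<\ell\le\lstarstar$. Then $D_p(x,t)\le Ce^{-ct}$, and $c$ does not depend on $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorems~2.1--2.3 of~\cite{MX26}, with two refinements.
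In Theorem~\ref{thm:moments}(1), \cite{MX26} obtains finiteness for small $t$ and divergence for large $t$, with a gap between the two ranges; here only the single time $t_*$ is left undecided.
In Theorem~\ref{thm:rates}(3), the rate obtained in~\cite{MX26} tends to zero as $p\uparrow r$.
\end{remark}

\subsection{Probabilistic intuition}

This subsection is motivation only.
Suppose $\alpha>0$ and $\pi(x)=c_\pi|x|^{-d-r}$ for large $|x|$.
In that region, $w=|X|^{-2\alpha}$ has generator $4\kappa\alpha^2w\,\partial_w^2+2\kappa\alpha r\,\partial_w$.
It is therefore a multiple of a squared Bessel process of dimension $r/\alpha$, as observed in~\cite{MX26}, and large values of $|X|$ correspond to small values of $w$.
The probability that $w$ is small is governed by the heat kernel with pole at $w=0$, which is a multiple of
\[
t^{-r/(2\alpha)}\exp\bigl(-w/(4\kappa\alpha^2t)\bigr).
\]
Under~\eqref{AP}, the two coefficients of the generator are correct only asymptotically.
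We compensate by slightly increasing the constant $4\kappa\alpha^2$ and slightly decreasing the exponent $r/(2\alpha)$.

\subsection{The generator and the semigroup}

A \emph{ball} will mean a closed ball centred at the origin.
The generator of $X$ and its squared gradient are
\[
\cA f=\pi^{-1}\operatorname{div}(\pi^{1-2\ell}\nabla f)
\qquad\text{and}\qquad
\Gamma(f)=\pi^{-2\ell}|\nabla f|^2.
\]
They obey the chain rule $\cA(F\circ f)=F'(f)\cA f+F''(f)\Gamma(f)$.
For $s\in\R$, put $V_s(x)=(1+|x|^2)^{s/2}$.
Then $\nabla V_s=sV_{s-2}\,x$ and
\[
\cA V_s=s\,\pi^{-2\ell}V_{s-2}\Bigl(d+(s-2)\frac{|x|^2}{1+|x|^2}+(1-2\ell)\,x\cdot\nabla\log\pi\Bigr).
\]
By~\eqref{AP}, we have $\pi^{-2\ell}\sim\kappa V_{2\alpha+2}$ and the bracket tends to $s+2\alpha-r$.
Hence
\begin{equation}\label{eq:powers}
\frac{\cA V_s}{V_{s+2\alpha}}\to\kappa s(s+2\alpha-r)
\qquad\text{and}\qquad
\frac{\Gamma(V_s)}{V_{2s+2\alpha}}\to\kappa s^2
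\qquad\text{as }|x|\to\infty.
\end{equation}
Both ratios are continuous, and so bounded on $\R^d$.

Let $P_tf(x)=\E_x[f(X_t);\,t<\zeta]$, and denote the kernel of this semigroup by $P_t(x,\dd y)$.
We quote one classical fact, which holds whether or not $X$ explodes: for every $t>0$ and $x\in\R^d$,
\begin{equation}\label{K}\tag{K}
P_t(x,\dd y)=h_t(x,y)\,\Pi(\dd y),\quad\text{where $h_t$ is symmetric and }\inf_{B\times B}h_t>0\text{ for every ball }B.
\end{equation}
See~\cite[Thms~1.1 \&~4.1]{Kent78}, on which~\cite{MX26} also relies.
This fact is local and does not involve~\eqref{AP}.
Indeed, $h_t$ is the increasing limit of the Dirichlet heat kernels of $\cA$ on balls, taken with respect to $\Pi$.
These are continuous and positive in the interior, and symmetric because $\cA$ is in divergence form~\cite[Chap.~3, Sec.~7]{Fri64}.

Our upper bounds on $P_t$ come from the usual comparison principle.

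\begin{lemma}\label{lem:comparison}
Let $u\in C^{1,2}([0,T]\times\R^d)$ be non-negative, with $\cA u-\partial_tu\le K$ for a constant $K\ge0$.
Then $P_T[u(0,\cdot)]\le u(T,\cdot)+KT$.
In particular, if $V\in C^2(\R^d)$ is non-negative and $\cA V\le CV$, then $P_tV\le e^{Ct}V$.
\end{lemma}

\begin{proof}
Let $\zeta_n$ be the exit time from the ball of radius $n$, and $\tau=T\wedge\zeta_n$.
By positivity and It\^o's formula,
\[
\E_x[u(0,X_T);\,T<\zeta_n]\le\E_x[u(T-\tau,X_\tau)]\le u(T,x)+KT.
\]
Let $n\to\infty$.
For the last assertion, take $u=e^{Ct}V$.
\end{proof}

If $\alpha\le0$, then~\eqref{eq:powers} and the lemma give, for each $s\in\R$, a constant $C_s$ such that
\begin{equation}\label{eq:growth}
|\cA V_s|\le C_sV_s\qquad\text{and}\qquad P_tV_s\le e^{C_st}V_s.
\end{equation}

\section{Explosions}\label{sec:explosion}

\begin{proof}[Proof of Theorem~\ref{thm:explosion} \textup{($\ell\le\lstarstar$)}]
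Write $\langle f,g\rangle=\Pi(fg)$.
For $\varphi\in C_c^\infty(\R^d)$, It\^o's formula gives $P_t\varphi=\varphi+\int_0^tP_s\cA\varphi\,\dd s$; explosion contributes nothing, as $\varphi$ has compact support.
By~\eqref{K}, $\langle\varphi,P_s\cA\varphi\rangle=\langle P_s\varphi,\cA\varphi\rangle$.
Expanding $P_s\varphi$ by the same formula, we obtain
\[
\langle\varphi,P_t\varphi\rangle
=\langle\varphi,\varphi\rangle+t\langle\varphi,\cA\varphi\rangle
+\int_0^t\!\!\int_0^s\langle P_{v/2}\cA\varphi,P_{v/2}\cA\varphi\rangle\,\dd v\,\dd s .
\]
The last term is non-negative, and $\langle\varphi,\cA\varphi\rangle=-\Pi(\Gamma(\varphi))$ by integration by parts.
Thus, if $0\le\varphi\le1$,
\begin{equation}\label{eq:energy}
\Pi(P_t1)\ge\Pi(\varphi^2)-t\,\Pi(\Gamma(\varphi)).
\end{equation}
Take $\varphi_n=\chi(n^{-1}\log V_1)$, where $\chi:\R\to[0,1]$ is smooth, supported in $[-1,1]$, and $\chi(0)=1$.
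Then $\varphi_n\to1$ pointwise, and $\Gamma(\varphi_n)\le Cn^{-2}V_{2\alpha}$ by~\eqref{eq:powers}.
Since $2\alpha\le r$,
\[
\Pi(\Gamma(\varphi_n))\le\frac{C'}{n^2}\int_{|x|\le e^n}V_{-d}(x)\,\dd x=O(1/n).
\]
So~\eqref{eq:energy} gives $P_t1=1$ $\Pi$-almost everywhere.
By~\eqref{K}, $P_sP_t1=P_s1$ everywhere for $s>0$.
Hence $\P_x(\zeta>t)\ge\P_x(\zeta>s+t)=\P_x(\zeta>s)$ for every $x$, and the right-hand side tends to $1$ as $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explosion} \textup{($\ell>\lstarstar$)}]
Let $V=V_{-s}$ with $0<s<2\alpha-r$.
By~\eqref{eq:powers}, $\cA V\to-\infty$ at infinity, so $\cA V\le CV-1$ on $\R^d$ for some $C>0$.
Lemma~\ref{lem:comparison}, with $u=e^{Ct}V+1-t$, $T=1$ and $K=0$, gives $P_11\le e^CV$.
Therefore $P_21\le P_11\le\frac12$ outside some ball $B$.
For $x\in B$,
\[
1-P_21(x)\ge P_1(1-P_11)(x)\ge\tfrac12P_1(x,2B\setminus B),
\]
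which is bounded away from zero by~\eqref{K}.
Thus $P_21\le1-\delta$ on $\R^d$ for some $\delta\in(0,1)$, and $\P_x(\zeta>2n)\le(1-\delta)^n\to0$.
\end{proof}

From now on $\ell\le\lstarstar$.
Then $\Pi$ is invariant, because $\Pi(P_tf)=\langle P_t1,f\rangle=\Pi(f)$ by symmetry.

\section{Moment thresholds}\label{sec:moments}

\subsection{Moments for \texorpdfstring{$\ell\in[0,\lstar]$}{low temperatures}}

Here $\alpha\le0$.
Define
\[
z(x)=\kappa^{-1/2}\int_1^{V_1(x)}v^{-\alpha-1}\,\dd v .
\]
Then $z\ge0$ and $z\to\infty$ at infinity.
By the chain rule and~\eqref{eq:powers} with $s=1$, we have $\Gamma(z)\to1$, and $\cA z=O(V_\alpha)$ is bounded.

\begin{proposition}\label{prop:laplace}
Let $x\in\R^d$, $t>0$ and $Z=z(X_t)$.
Then
\begin{equation}\label{eq:laplace}
\lambda^{-2}\log\E_x[e^{\lambda Z}]\to t\qquad\text{as }\lambda\to\infty.
\end{equation}
Consequently, for $a>0$, the expectation $\E_x[e^{aZ^2}]$ is finite if $4at<1$ and infinite if $4at>1$.
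\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ and a ball $B$ outside which $|\Gamma(z)-1|\le\eps/2$, and let $L=1+\max_Bz$.
Consider
\[
|\cA e^{\lambda z}-\lambda^2e^{\lambda z}|=\lambda^2\bigl|\Gamma(z)-1+\lambda^{-1}\cA z\bigr|\,e^{\lambda z}.
\]
For all large $\lambda$, this is at most $\eps\lambda^2e^{\lambda z}$ outside $B$, and at most $C\lambda^2e^{\lambda(L-1)}\le(1-\eps)\lambda^2e^{\lambda L}$ on $B$.
The functions $g_\pm=e^{\lambda z}\pm e^{\lambda L}$ therefore satisfy, on all of $\R^d$,
\[
\cA g_+\le(1+\eps)\lambda^2g_+\qquad\text{and}\qquad\cA g_-\ge(1-\eps)\lambda^2g_-.
\]
By the first inequality and Lemma~\ref{lem:comparison},
\begin{equation}\label{eq:laplace-upper}
\E_x[e^{\lambda z(X_s)}]\le e^{(1+\eps)\lambda^2s}\bigl(e^{\lambda z(x)}+e^{\lambda L}\bigr)\qquad\text{for all }s\ge0.
\end{equation}
By the second, $e^{-(1-\eps)\lambda^2s}g_-(X_s)$ is a local submartingale.
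Its quadratic variation is at most $C\lambda^2\int_0^se^{2\lambda z(X_v)}\dd v$, which has finite mean by~\eqref{eq:laplace-upper} at $2\lambda$.
So it is a true submartingale, and comparing times $t$ and $\eps t$ gives
\[
\E_x[e^{\lambda Z}]\ge P_tg_-(x)\ge e^{(1-\eps)^2\lambda^2t}\,P_{\eps t}g_-(x).
\]
The probability $b=\P_x(z(X_{\eps t})>L+1)$ is positive by~\eqref{K}, so $P_{\eps t}g_-(x)\ge e^{\lambda L}(be^\lambda-1)\ge1$ for large $\lambda$.
Letting $\lambda\to\infty$ and then $\eps\downarrow0$ in the two bounds proves~\eqref{eq:laplace}.

Markov's inequality with $\lambda=\rho/(2t)$ now gives $\P_x(Z>\rho)\le\exp(-(1+o(1))\rho^2/(4t))$ as $\rho\to\infty$, which settles the case $4at<1$.
If $4at>1$, then the inequality $aZ^2\ge\lambda Z-\lambda^2/(4a)$ gives $\E_x[e^{aZ^2}]\ge e^{-\lambda^2/(4a)}\E_x[e^{\lambda Z}]\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}\textup{(1)} and \textup{(2)}]
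Let $|y|\to\infty$.
If $\ell<\lstar$, then $|y|^p/z(y)^2$ tends to $0$, $\kappa\theta^2/4$ or $\infty$, according as $p<\theta$, $p=\theta$ or $p>\theta$.
If $\ell=\lstar$, then $z(y)\sim\kappa^{-1/2}\log|y|$, so $p\log|y|/z(y)^2\to0$ and $|y|^p/z(y)^2\to\infty$ for each $p>0$.
In every case, the claim follows from Proposition~\ref{prop:laplace}.
\end{proof}

\subsection{Moments for \texorpdfstring{$\ell\in(\lstar,\lstarstar]$}{high temperatures}}

Here $\alpha>0$.

\begin{proposition}\label{prop:tail}
Let $t>0$ and $q\in(0,r)$.
There are $C<\infty$ and $\delta\in(0,1)$ such that, for all $x\in\R^d$,
\begin{gather}
\P_x(|X_t|\ge\rho)\le C\rho^{-q}\qquad\text{for all }\rho>0,\label{eq:tail}\\
P_t(x,\cdot)\ge\delta\,\Pi.\label{eq:doeblin}
\end{gather}
\end{proposition}

\begin{proof}
Let $w=V_{-2\alpha}$ and $k=q/(2\alpha)$.
By~\eqref{eq:powers}, $\Gamma(w)/w\to4\kappa\alpha^2$ and $\cA w\to2\kappa\alpha r$ at infinity.
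Since $q<r$, we can choose $c>4\kappa\alpha^2$ with $ck<2\kappa\alpha r$.
For $s>0$, set $G(s,x)=s^{-k}e^{-w(x)/(cs)}$.
The chain rule gives
\begin{equation}\label{eq:gauss}
\cA G-\partial_sG=\Bigl(\frac{\Gamma(w)-cw}{(cs)^2}+\frac{ck-\cA w}{cs}\Bigr)G.
\end{equation}
Both numerators are negative outside some ball.
On that ball they are bounded and $w\ge w_0>0$, so~\eqref{eq:gauss} is at most a constant times $(s^{-2}+s^{-1})s^{-k}e^{-w_0/(cs)}$, which is bounded over $s>0$.
Hence $\cA G-\partial_sG\le K$ on $(0,\infty)\times\R^d$ for some $K\ge0$.
Lemma~\ref{lem:comparison}, applied to $u(s,\cdot)=G(s+\eps,\cdot)$, yields
\[
\E_x[G(\eps,X_t)]\le G(t+\eps,x)+Kt\le t^{-k}+Kt\qquad\text{for all }\eps>0.
\]
Take $\eps=\rho^{-2\alpha}$.
If $|y|\ge\rho$, then $w(y)\le\eps$ and so $G(\eps,y)\ge e^{-1/c}\rho^q$.
Markov's inequality proves~\eqref{eq:tail}.

Now let $s=t/3$.
By~\eqref{eq:tail} at time $s$, there is a ball $B$ with $P_s(y,B)\ge\frac12$ for all $y\in\R^d$.
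Put $m=\inf_{B\times B}h_s>0$.
Then $P_{2s}(x,\cdot)\ge\frac m2\Pi(\cdot\cap B)$.
By symmetry, for every Borel set $E$,
\[
P_{3s}(x,E)\ge\frac m2\int_BP_s(y,E)\,\Pi(\dd y)=\frac m2\int_EP_s(y,B)\,\Pi(\dd y)\ge\frac m4\,\Pi(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}\textup{(3)}]
For $p<r$, integrating~\eqref{eq:tail} with $q\in(p,r)$ shows that $P_tf_p$ is bounded.
The same bound holds for $P_sf_p=P_{s-t}P_tf_p$ whenever $s\ge t$.
For $p\ge r$, \eqref{eq:doeblin} gives $P_tf_p(x)\ge\delta\,\Pi(f_p)=\infty$.
\end{proof}

\section{Ergodicity}\label{sec:ergodicity}

\subsection{Bounding the Wasserstein distance}

Let $\mu,\mu'$ be probability measures with finite $p$-th moments, and write $\mu-\mu'=\nu^+-\nu^-$ for the Jordan decomposition.
As in~\cite[Thm~6.15]{Vil09}, couple $\mu$ and $\mu'$ by leaving their common mass in place and matching $\nu^+$ with $\nu^-$ arbitrarily.
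Since $|y-y'|^p\le2^p(|y|^p+|y'|^p)$, for every $p>0$ we get
\begin{equation}\label{eq:wasserstein}
\cW_p(\mu,\mu')^{p\vee1}\le2^p(\nu^++\nu^-)(f_p)=2^p\|\mu-\mu'\|_{f_p}.
\end{equation}

\subsection{One upper bound for \texorpdfstring{$\ell\in[0,\lstar]$}{low temperatures}}\label{subsec:harris}

Here $\theta\ge0$.
Write $P=P_1$ and $\|\nu\|_s=|\nu|(V_s)$ for $s\geq0$, so that $\|\nu\|_0=\|\nu\|_{\TV}$ and $\|\nu\|_{f_p}\le2\|\nu\|_p$.

\begin{lemma}\label{lem:contraction}
For each $s\in(0,r)$ there are $A>0$ and $c\in(0,\frac12]$ such that the norm $N_s(\nu)=\|\nu\|_{s+\theta}+A\|\nu\|_0$ satisfies
\[
N_s(\nu P)\le N_s(\nu)-c\|\nu\|_s
\]
for every signed measure $\nu$ with $\nu(\R^d)=0$ and $N_s(\nu)<\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:powers}, $\cA V_{s+\theta}/V_s\to\kappa(s+\theta)(s-r)<0$.
Also $|\cA V_s|\le C_sV_s$ by~\eqref{eq:growth}.
So, for small $c\in(0,\frac12]$ and some $K\ge1$, the function $u=V_{s+\theta}-2ctV_s$ is non-negative on $[0,1]\times\R^d$ and satisfies there
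\[
\cA u-\partial_tu\le\cA V_{s+\theta}+2c(C_s+1)V_s\le K.
\]
Lemma~\ref{lem:comparison} gives $PV_{s+\theta}\le V_{s+\theta}-2cV_s+K$.
By scaling, we may assume that $\nu^+$ and $\nu^-$ are probability measures.
Then
\[
\|\nu P\|_{s+\theta}\le\|\nu\|_{s+\theta}-2c\|\nu\|_s+2K.
\]
If $c\|\nu\|_s\ge2K$, the claim holds for any $A$, because $\|\nu P\|_0\le\|\nu\|_0$.
Otherwise, by Markov's inequality, both $\nu^+$ and $\nu^-$ give mass at least $\frac12$ to the ball $B=\{V_s\le4K/c\}$.
With $m=\inf_{B\times B}h_1$, it follows that $\nu^\pm P\ge\frac m2\Pi(\cdot\cap B)$, and so $\|\nu P\|_0\le\|\nu\|_0-m\Pi(B)$.
The choice $A=2K/(m\Pi(B))$ then cancels the term $2K$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $0<p<q<r$.
There is $c'>0$, and for each $x\in\R^d$ a finite $C(x)$, such that
\begin{equation}\label{eq:upper}
\|P_t(x,\cdot)-\Pi\|_p\le C(x)\bigl(\exp(-c'tR^{-\theta})+R^{p-q}\bigr)\qquad\text{for all }t\ge0\text{ and }R\ge1.
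\end{equation}
\end{proposition}

\begin{proof}
Since $\|\Pi\|_{q+\theta}$ may be infinite, we work with the increments $\nu_n=P_n(x,\cdot)-P_{n+1}(x,\cdot)=\nu_0P^n$.
By~\eqref{eq:growth}, $M=N_p(\nu_0)+N_q(\nu_0)$ is finite.
Lemma~\ref{lem:contraction} with $s=q$ gives $\|\nu_n\|_{q+\theta}\le M$ for all $n$.

Let $A$ and $c$ be the constants of the lemma for $s=p$, and put $y_n=N_p(\nu_n)$, so that
\begin{equation}\label{eq:decrement}
c\|\nu_n\|_p\le y_n-y_{n+1}.
\end{equation}
Distinguishing $V_1\le R$ from $V_1>R$ shows that $V_{p+\theta}\le R^\theta V_p+R^{p-q}V_{q+\theta}$.
Hence
\[
y_n\le(1+A)\|\nu_n\|_{p+\theta}\le(1+A)R^\theta\|\nu_n\|_p+y_*,\qquad\text{where }y_*=(1+A)MR^{p-q}.
\]
Set $c'=c/(1+A)<1$.
The last two displays give $y_{n+1}-y_*\le(1-c'R^{-\theta})(y_n-y_*)$, and therefore
\[
y_n\le M\exp(-c'nR^{-\theta})+y_*.
\]

Summing~\eqref{eq:decrement} gives $\sum_{j\ge n}\|\nu_j\|_p\le y_n/c$.
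Thus $P_n(x,\cdot)$ converges in $\|\cdot\|_p$ to a probability measure $\mu=\mu P$, and $\|P_n(x,\cdot)-\mu\|_p\le y_n/c$.
If $\nu=\mu-\Pi$ were non-zero, then $\nu^+P$ and $\nu^-P$ would both have strictly positive densities by~\eqref{K}.
This would give $\|\nu P\|_0<\|\nu\|_0$, contradicting $\nu P=\nu$.
So $\mu=\Pi$, which proves~\eqref{eq:upper} at integer times.
For $t\in[n,n+1]$, the invariance of $\Pi$ and~\eqref{eq:growth} give $\|P_t(x,\cdot)-\Pi\|_p\le e^{C_p}\|P_n(x,\cdot)-\Pi\|_p$, and the general case follows.
\end{proof}

\subsection{Proof of ergodicity}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
By~\eqref{eq:wasserstein}, the upper bounds need only be proved in $f_p$-variation, and the lower bounds only in $\cW_p$ and in total variation.

\case{$\ell<\lstar$.}
In~\eqref{eq:upper}, take $R=t^{(1-\eta)/\theta}$ with $\eta\in(0,1)$.
The right-hand side is then $O(t^{-(1-\eta)(q-p)/\theta})$.
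Choosing $\eta$ small and $q$ close to $r$ gives the upper bound for $p>0$.
The bound for $p=0$ follows from that for small $p>0$.

For the lower bound, let $\gamma\in(r,r+\theta)$.
By~\eqref{eq:powers}, $\cA V_\gamma$ is negative outside a ball, hence bounded above.
Lemma~\ref{lem:comparison} gives $P_tV_\gamma(x)\le C(x)t$ for $t\ge1$.
By~\eqref{AP}, there is $c_0>0$ with $\Pi(|y|>2R)\ge2c_0R^{-r}$ for all $R\ge1$.
Define $R\ge1$ by $R^{\gamma-r}=(1+C(x)/c_0)\,t$.
Then $\P_x(|X_t|>R)\le C(x)tR^{-\gamma}\le c_0R^{-r}$, so
\[
\Pi(|y|>2R)-\P_x(|X_t|>R)\ge c_0R^{-r}.
\]
Hence the total variation distance is at least $c_0R^{-r}$.
Moreover, in any coupling of $X_t$ with $Y\sim\Pi$, the event $\{|X_t|\le R,\ |Y|>2R\}$ has probability at least $c_0R^{-r}$.
Thus $\cW_p(P_t(x,\cdot),\Pi)^{p\vee1}\ge c_0R^{p-r}$.
In both cases, the bound is a positive multiple of $t^{-(r-p)/(\gamma-r)}$, and it remains to take $\gamma$ close to $r+\theta$.

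\case{$\ell=\lstar$.}
Now $\theta=0$, and letting $R\to\infty$ in~\eqref{eq:upper} gives the exponential bound for $p>0$, and hence for $p=0$.
Fix $s>0$ and a ball $B$.
By~\eqref{eq:growth}, $P_sV_{-1}(y)\to0$ as $|y|\to\infty$, so $P_s(y,B)\to0$.
Therefore $\sup_y\|P_s(y,\cdot)-\Pi\|_{\TV}\ge2\Pi(B)$, and we let $B$ increase to $\R^d$.

\case{$\lstar<\ell\le\lstarstar$.}
By~\eqref{eq:doeblin}, $P_1(x,\cdot)=\delta\Pi+(1-\delta)Q(x,\cdot)$ for a Markov kernel $Q$.
So $P_1$ contracts the total variation of measures of zero mass by the factor $1-\delta$.
Let $M=\sup_yP_1f_p(y)$, which is finite by Theorem~\ref{thm:moments}(3).
If $|g|\le f_p$, then $|P_1g|\le M$, and for $t\ge1$ the invariance of $\Pi$ gives
\[
|P_tg(x)-\Pi(g)|=\bigl|(P_{t-1}(x,\cdot)-\Pi)(P_1g)\bigr|\le2M(1-\delta)^{\lfloor t-1\rfloor}.
\]
Taking the supremum over $g$ completes the proof, with $c=-\log(1-\delta)$.
\end{proof}

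\begin{thebibliography}{DMT95}

\bibitem[BM26]{BM26}
M.~Bre\v{s}ar and A.~Mijatovi\'c, \emph{Subexponential lower bounds for $f$-ergodic Markov processes}, Probab. Theory Related Fields (2026).

\bibitem[CM23]{CM23}
J.~A. Ca\~nizo and S.~Mischler, \emph{Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups}, J. Funct. Anal. \textbf{284} (2023), 109830; arXiv:2110.09650.

\bibitem[DFG09]{DFG09}
R.~Douc, G.~Fort and A.~Guillin, \emph{Subgeometric rates of convergence of $f$-ergodic strong Markov processes}, Stochastic Process. Appl. \textbf{119} (2009), 897--923.

\bibitem[DMT95]{DMT95}
D.~Down, S.~P. Meyn and R.~L. Tweedie, \emph{Exponential and uniform ergodicity of Markov processes}, Ann. Probab. \textbf{23} (1995), 1671--1691.

\bibitem[FOT11]{FOT11}
M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

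\bibitem[FR05]{FR05}
G.~Fort and G.~O. Roberts, \emph{Subgeometric ergodicity of strong Markov processes}, Ann. Appl. Probab. \textbf{15} (2005), 1565--1589.

\bibitem[Fri64]{Fri64}
A.~Friedman, \emph{Partial differential equations of parabolic type}, Prentice-Hall, 1964.

\bibitem[Hai09]{Hai09}
M.~Hairer, \emph{How hot can a heat bath get?}, Comm. Math. Phys. \textbf{292} (2009), 131--177.

\bibitem[HM11]{HM11}
M.~Hairer and J.~C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011, 109--117; arXiv:0810.2777.

\bibitem[Ich86]{Ich86}
K.~Ichihara, \emph{Explosion problems for symmetric diffusion processes}, Trans. Amer. Math. Soc. \textbf{298} (1986), 515--536.

\bibitem[Ken78]{Kent78}
J.~Kent, \emph{Time-reversible diffusions}, Adv. in Appl. Probab. \textbf{10} (1978), 819--835.

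\bibitem[KLR13]{KLR13}
M.~Kunze, L.~Lorenzi and A.~Rhandi, \emph{Kernel estimates for nonautonomous Kolmogorov equations}, arXiv:1308.1926, 2013.

\bibitem[MS11]{MS11}
G.~Metafune and C.~Spina, \emph{Heat kernel estimates for some elliptic operators with unbounded diffusion coefficients}, arXiv:1101.3978, 2011.

\bibitem[MX26]{MX26}
A.~Mijatovi\'c and H.~Xie, \emph{Tempered Langevin diffusions with polynomial-tailed targets: explosions, moment thresholds and ergodicity}, arXiv:2610.30024, 2026.

\bibitem[RS02]{RS02}
G.~O. Roberts and O.~Stramer, \emph{Langevin diffusions and Metropolis--Hastings algorithms}, Methodol. Comput. Appl. Probab. \textbf{4} (2002), 337--357.

\bibitem[RT96]{RT96}
G.~O. Roberts and R.~L. Tweedie, \emph{Exponential convergence of Langevin distributions and their discrete approximations}, Bernoulli \textbf{2} (1996), 341--363.

\bibitem[ST99]{ST99}
O.~Stramer and R.~L. Tweedie, \emph{Langevin-type models I: diffusions with given stationary distributions and their discretizations}, Methodol. Comput. Appl. Probab. \textbf{1} (1999), 283--306.

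\bibitem[Vil09]{Vil09}
C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
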